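\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}
\title[Packing by rigid motions]{On the packing problem for rigid motions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact set $E\subset\RR^2$ of positive finite length and a $5/2$-dimensional family of congruent copies of $E$ whose union has area zero. This determines the sharp threshold in the planar packing problem for sets of dimension at most $1$.
\end{abstract}

\maketitle

\section{Introduction}

Given a set $E\subset\RR^2$ and a set $\Theta$ of rigid motions of the plane, write
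$$\Theta(E)=\bigcup_{g\in\Theta}g(E).$$
The packing problem asks how many congruent copies of $E$ can fit inside a set of area zero. The group of rigid motions is three-dimensional, and we measure both $E$ and $\Theta$ by Hausdorff dimension. Let $\tau_*(\alpha)$ be the supremum of $\dim\Theta$ over all Borel sets $E$ and $\Theta$ such that $\dim E=\alpha$ and $\Theta(E)$ has area zero.

For lines and circles, the condition $\dim\Theta>2$ is enough to force positive area. Bourgain \cite{Bo86} and Marstrand \cite{Mar87} showed that a union of circles has positive area when the set of centers does, and Wolff \cite{W00} showed that it suffices for the centers to have dimension greater than $1$. The statement for subsets of a line of positive length can be found in \cite{CPS26}.

General sets $E$ were considered by Iosevich, Mattila, Palsson, Pham, Pham, Senger and Shen \cite{IMPPSS}, who treated the case where $\Theta$ is the product of a set of rotations and a set of translations. Cheong, Pham and Shen \cite{CPS26} recently removed the product assumption. Both papers use the decay of circular averages of Fourier transforms. By work of Mattila \cite{Mat87} and Wolff \cite{W99}, the decay exponent for $\alpha$-dimensional measures is
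$$\beta(\alpha)=\begin{cases}\alpha,&0\le\alpha\le1/2,\\ 1/2,&1/2\le\alpha\le1,\\ \alpha/2,&1\le\alpha\le2.\end{cases}$$

\begin{theorem*}[\cite{CPS26}, Theorem 1.1 and the discussion following it]
Let $E\subset\RR^2$ be a nonempty Borel set of dimension $\alpha$, and let $\Theta$ be a nonempty Borel set of rigid motions of dimension $\tau$. If $\tau>3-\beta(\alpha)$, then $\Theta(E)$ has positive area. In all cases,
\begin{equation}\label{cps}
\dim\Theta(E)\ge\min\{2,\ \tau-1+\beta(\alpha)\}.
\end{equation}
\end{theorem*}

In particular $\tau_*(\alpha)\le3-\beta(\alpha)$. It is shown in \cite{CPS26} that the coefficient $\frac12$ in the sufficient condition $\frac12\alpha+\tau>3$ cannot be increased if the condition is to hold for all $\alpha$. For a given $\alpha$, the standard arithmetic examples give $\tau_*(\alpha)\ge\max\{2,3-\alpha\}$. At $\alpha=1$ this leaves the whole interval between $2$ and $5/2$, and to our knowledge it was not known whether any set of dimension $1$ can be packed more efficiently than a line or a circle. We show that the upper end of the interval is the truth.

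\begin{theorem}\label{main}
There are a compact set $E\subset\RR^2$ with $0<\HH^1(E)<\infty$ and a compact set $\Theta$ of rigid motions with $\dim\Theta=5/2$ such that $\Theta(E)$ has area zero.
\end{theorem}

This settles the problem for all dimensions up to $1$.

\begin{theorem}\label{threshold}
If $0<\alpha\le1$, then $\tau_*(\alpha)=\max\{3-\alpha,\ 5/2\}$. The supremum defining $\tau_*(\alpha)$ is attained by compact sets.
\end{theorem}

The new range is $1/2<\alpha\le1$. For $\alpha\le1/2$ the example is of the type introduced by Kaufman and Mattila \cite{KM75}, and we include it for completeness.

\subsection{The dimension of the union}

The same construction shows that \eqref{cps} is sharp for smaller families of motions.

\begin{theorem}\label{dimension}
Let $1/2\le\alpha\le1$ and $2\le\tau\le5/2$. Among Borel sets $E$ and $\Theta$ of dimensions $\alpha$ and $\tau$, the smallest possible value of $\dim\Theta(E)$ is $\tau-1/2$.
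\end{theorem}

When $\tau=2$, we can place a copy of $E$ around every point of the plane. Let $O_\theta$ denote rotation by $\theta$ about the origin. We say that $F$ contains a rotated copy of $E$ around $z$ if $z+O_\theta E\subset F$ for some $\theta$. Chang, Cs\"ornyei, H\'era and Keleti \cite{CCHK18} studied this situation for skeletons of cubes. If $E$ is the boundary of the unit square centered at the origin, then a set with a rotated copy of $E$ around every point has dimension $2$. Other sets of positive length can do much better.

\begin{theorem}\label{everypoint}
There are a compact set $E$ with $0<\HH^1(E)<\infty$ and a closed set $F$ of dimension $3/2$ which contains a rotated copy of $E$ around every point of $\RR^2$. No compact set $E$ of dimension at least $1/2$ admits such a closed set $F$ of smaller dimension.
\end{theorem}

\subsection{Sets of dimension greater than one}

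One might hope that the threshold $2$ returns once $\dim E>1$. It does not.

\begin{theorem}\label{large}
For every $1<\alpha<2$ there are compact sets $E$ and $\Theta$ with $\dim E=\alpha$ and $\dim\Theta=(8-\alpha)/3$ such that $\Theta(E)$ has area zero.
\end{theorem}

In this range we therefore have
$$2+\frac{2-\alpha}{3}\le\tau_*(\alpha)\le2+\frac{2-\alpha}{2}.$$
We do not determine the exact value.

\subsection{The two obstacles}

The exponent $\beta(1)=1/2$ comes from a Knapp example (see \cite{W99}). In physical space, examples of this kind look like train tracks, as in Katz and Tao \cite{KT01} and Guth, Iosevich, Ou and Wang \cite[Section 6]{GIOW20}. Here is an informal description of how we use them.

Inside the rectangle $[0,1]\times[0,\delta^{1/2}]$, take vertical slats of width $\delta$ along the lines $x_1\in P\ZZ$. After a rotation by an angle of at most $\delta^{1/2}$, the slats are still within $O(\delta)$ of these lines. This remains true after any translation which preserves the family of lines. At resolution $\delta$, we have found $\delta^{-3/2}P^{-1}$ motions which carry the track into a set of area $O(\delta/P)$. When $P$ is a little larger than $\delta$, this count suggests the exponent $5/2$.

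The first obstacle is that Hausdorff dimension sees every scale. At scale $\delta^{1/2}$ all of these motions look like translations, so the family is only two-dimensional. To repair this, we use $q$ families of lines in evenly spaced directions, and we multiply $P$ by $q$. The area of the union and the number of motions both stay the same, but the rotations are now spread out. The choice $q=\delta^{-1/4}$ makes the family at least $5/2$-dimensional at all scales. The track has lost many slats, but it is still as large as a segment as long as $P\le\delta^{1/2}$.

The second obstacle appears when we iterate. After one step our set no longer lies close to a line, so at the next step it has to be replaced by many tracks. A small rotation which is harmless for one track moves the slats of another far away from the lines. We handle the tracks one after another, each at a much smaller scale than the last. The set of motions is refined many times, while each track is created only once. Treating finitely many pieces in turn at separated scales is a familiar device in the construction of sets avoiding patterns \cite{Ke99,FP18}, and it is close to the Baire category arguments of \cite{CCHK18}.

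If $\alpha>1$, a single track is too small. We then use many tracks at once, and we put both the tracks and the small rotations in arithmetic progressions. This costs some of the rotations and leads to the exponent $(8-\alpha)/3$.

The paper is organized as follows. In Section \ref{sec:setup} we reduce the theorems to two propositions, each describing one step of an iteration. Section \ref{sec:combs} builds the family of motions at a single scale. The two propositions are proved in Sections \ref{sec:step1} and \ref{sec:step2}, and Theorem \ref{everypoint} is proved in Section \ref{sec:everypoint}.

\section{Setup and outline of the construction}\label{sec:setup}

We only use motions $g(x)=O_\theta x+z$ with $0<\theta<1$, and we identify $g$ with the point $(\theta,z)$ of
$$G=(0,1)\times\RR^2\subset\RR^3.$$
We write $e_\varphi=(\cos\varphi,\sin\varphi)$. Balls are open. Recall that the Hausdorff content $\HH^t_\infty$ is monotone and subadditive, and that it has the same null sets as $\HH^t$.

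Let $\lambda(r)=1+\log^+(1/r)$. We work with the gauge functions
$$h_{\lin}(r)=r\qquad\text{and}\qquad h_s(r)=r^s\lambda(r)^3\quad(s>0).$$
If $h$ is one of these and $\mu$ is a measure on $\RR^n$, we set
$$[\mu]_h=\sup_{x\in\RR^n,\ r>0}\frac{\mu(B(x,r))}{h(r)}.$$
Fix a constant $A>0$. A bounded open set is called \emph{$h$-large} if it contains the support of a probability measure $\mu$ with $[\mu]_h<A$. The constant $A$ is arbitrary, but it does not change during the iteration.

\begin{lemma}\label{limit}
\textup{(a)} In this definition, $\mu$ may be taken to have a smooth density. Every $h$-large set contains the closure of another $h$-large set.

\textup{(b)} Suppose that $U_j$ is $h$-large and $\overline{U_{j+1}}\subset U_j$ for all $j$. Then $K=\bigcap_jU_j$ is compact. If $h=h_{\lin}$, then $\HH^1(K)>0$. If $h=h_s$, then $\dim K\ge s$.
\end{lemma}

\begin{proof}
The support of $\mu$ is compact, and convolution with a probability measure does not increase $[\mu]_h$. This gives (a). For (b), take a weak limit of a subsequence of the corresponding measures. It is a probability measure $\mu$ on $K=\bigcap_j\overline{U_j}$, and $[\mu]_h\le A$ because balls are open. Now apply the mass distribution principle.
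\end{proof}

The two main propositions say that we can make the union small while both sets stay large.

\begin{proposition}\label{step1}
Let $2<\tau\le5/2$ and $\eta>0$. Suppose that $U\subset\RR^2$ is $h_{\lin}$-large and $V\subset G$ is $h_\tau$-large. Then there are an $h_{\lin}$-large set $U'\subset U$ and an $h_\tau$-large set $V'\subset V$ such that
$$\HH^{\tau-1/2}_\infty\big(V'(U')\big)<\eta.$$
\end{proposition}

\begin{proposition}\label{step2}
Let $\eta>0$, and assume one of the following.
\begin{itemize}
\item[(i)] $1<\alpha<2$, $\tau=(8-\alpha)/3$, and $U\subset\RR^2$.
\item[(ii)] $0<\alpha<1$, $\tau=3-\alpha$, and $U\subset\RR$, where $\RR$ is identified with the vertical axis.
\end{itemize}
If $U$ is $h_\alpha$-large and $V\subset G$ is $h_\tau$-large, then there are an $h_\alpha$-large set $U'\subset U$ and an $h_\tau$-large set $V'\subset V$ such that
$$\HH^2_\infty\big(V'(U')\big)<\eta.$$
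\end{proposition}

\begin{proof}[Proof of Theorems \ref{main}, \ref{threshold}, \ref{large}, and of Theorem \ref{dimension} for $\tau>2$]
Fix $2<\tau\le5/2$. Take balls $U_0\subset\RR^2$ and $V_0\subset G$, and choose $A$ so that $U_0$ is $h_{\lin}$-large and $V_0$ is $h_\tau$-large. Proposition \ref{step1} and Lemma \ref{limit}(a) give large sets $U_j$ and $V_j$ with
$$\overline{U_j}\subset U_{j-1},\qquad\overline{V_j}\subset V_{j-1},\qquad\HH^{\tau-1/2}_\infty\big(V_j(U_j)\big)<1/j.$$
Let $E=\bigcap_jU_j$ and $\Theta=\bigcap_jV_j$. By Lemma \ref{limit}(b),
$$\HH^1(E)>0,\qquad\dim\Theta\ge\tau,\qquad\HH^{\tau-1/2}(\Theta(E))=0.$$

A compact set of positive $\HH^s$ measure has a compact subset of positive and finite $\HH^s$ measure \cite[Chapter 8]{Mat95}. Passing to subsets only shrinks $\Theta(E)$. So we may arrange that $\dim\Theta=\tau$, and that $0<\HH^\alpha(E)<\infty$ for any prescribed $\alpha\in(0,1]$. Together with \eqref{cps}, this proves Theorem \ref{dimension} for $\tau>2$. The case $\tau=5/2$ gives Theorem \ref{main}, and it shows that $\tau_*(\alpha)\ge5/2$ for $0<\alpha\le1$.

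The same iteration with Proposition \ref{step2} produces compact sets $E$ and $\Theta$ of dimensions $\alpha$ and $\tau$ such that $\Theta(E)$ has area zero. Case (i) is Theorem \ref{large}. Case (ii) gives $\tau_*(\alpha)\ge3-\alpha$ for $0<\alpha<1$. Since $\tau_*(\alpha)\le3-\beta(\alpha)$, Theorem \ref{threshold} follows.
\end{proof}

\section{The motions at a single scale}\label{sec:combs}

From now on $\delta$ tends to $0$ through the values $m^{-2}$, where $m$ is a positive integer, and
$$\rho=\delta^{1/2},\qquad L=\log(1/\delta).$$
Implicit constants never depend on $\delta$, and all statements are meant for small $\delta$.

We call a family of bounded functions $u_\delta\ge0$ on $\RR^n$ \emph{$s$-admissible} if it has two properties. First, $u_\delta\to1$ weakly, meaning that $\int\psi u_\delta\to\int\psi$ for every continuous compactly supported $\psi$. Second,
\begin{equation}\label{adm}
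\int_{B(x,r)}u_\delta\lesssim r^s\lambda(r)^2\qquad\text{for all }x\in\RR^n\text{ and }0<r\le1.
\end{equation}

\begin{lemma}\label{restrict}
Suppose that $U$ is $h_s$-large, that $u_\delta$ is $s$-admissible, and that $X_\delta$ is an open set containing the support of $u_\delta$. Then $U\cap X_\delta$ is $h_s$-large for all sufficiently small $\delta$.
\end{lemma}

\begin{proof}
Choose a probability measure $\mu=w\,dx$ supported in $U$, with $w$ smooth and $[\mu]_{h_s}<A$. The probability measures $\mu_\delta=(\int wu_\delta)^{-1}wu_\delta\,dx$ are supported in $U\cap X_\delta$, and they converge weakly to $\mu$. Fix $A'$ with $[\mu]_{h_s}<A'<A$. The gauge $h_s$ has one more logarithm than the right side of \eqref{adm}. So there is $r_0>0$ such that $\mu_\delta(B(x,r))<A'h_s(r)$ whenever $r\le r_0$ and $\delta$ is small.

If the lemma fails, there are $\delta_j\to0$ and balls with $\mu_{\delta_j}(B(x_j,r_j))\ge A'h_s(r_j)$. Then $r_j>r_0$, and the sequences $r_j$ and $x_j$ are bounded. We may assume that $r_j\to r$ and $x_j\to x$. Weak convergence gives $\mu(B(x,r'))\ge A'h_s(r)$ for every $r'>r$. Letting $r'\to r$, we get $[\mu]_{h_s}\ge A'$, which is a contradiction.
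\end{proof}

Our admissible functions are built from combs. For $0<w\le p$, let
$$\chi_{p,w}=\frac pw\,\mathbf 1_{p\ZZ+[0,w)}.$$
This function has period $p$ and mean $1$, so it tends weakly to $1$ when $p\to0$. For any $p,w>0$, put
$$D_{p,w}(r)=\max\Big\{1,\ \frac{p}{\max\{r,w\}}\Big\}.$$
The integral of $\chi_{p,w}$ over an interval $I$ of length $r$ is at most $2r$ if $r\ge p$, and at most $\min\{p,rp/w\}$ if $r<p$. Thus
\begin{equation}\label{comb}
\int_I\chi_{p,w}\le2rD_{p,w}(r).
\end{equation}
The next lemma reduces the verification of \eqref{adm} to two scales.

\begin{lemma}\label{twoscales}
Let $\Pi(r)=\prod_iD_{p_i,w_i}(r)$ be a finite product, where $w_i\in\{\rho,\delta\}$ and $p_i\lesssim L^{k_i}\delta^{\sigma_i}$. Assume that $\sigma_i>0$, $k_i\in\{0,1\}$ and $\sum_ik_i\le2$. Let $\Pi_0$ be the same product with each $p_i$ replaced by $\delta^{\sigma_i}$. If $\kappa\ge0$ and
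$$\Pi_0(\rho)\le\rho^{-\kappa},\qquad\Pi_0(\delta)\le\delta^{-\kappa},$$
then $\Pi(r)\lesssim r^{-\kappa}\lambda(r)^2$ for all $0<r\le1$.
\end{lemma}

\begin{proof}
Write $w_i=\delta^{u_i}$ with $u_i\in\{1/2,1\}$. Then $\Pi_0(\delta^v)=\delta^{-f(v)}$, where
$$f(v)=\sum_i\big(\min\{v,u_i\}-\sigma_i\big)_+.$$
The function $f$ vanishes at $0$, is convex on each of $[0,1/2]$ and $[1/2,1]$, and is constant on $[1,\infty)$. Hence $f(v)\le\kappa v$ for all $v\ge0$, that is, $\Pi_0(r)\le r^{-\kappa}$.

The $i$th factor of $\Pi$ equals $1$ unless $r<p_i$. In that case $L\lesssim\lambda(r)$, and the factor is $\lesssim L^{k_i}$ times the corresponding factor of $\Pi_0$.
\end{proof}

We now define the motions. They depend on three parameters $b,c,P$, which satisfy
$$\delta\le b\le\rho\le c\le1,\qquad\rho/b\in\ZZ,\qquad\delta\le P\le1.$$
Here $P$ is the spacing of the lines in each family, $c$ is the spacing of the directions of the families, and $b$ is the spacing of the small rotations. Let
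$$\Omega_\delta=\{\omega:\ |\omega|<2\rho,\ \dist(\omega,b\ZZ)<2\delta\}$$
and
$$W_\delta=\bigcup_{\varphi\in c\ZZ}\big\{(\theta,z)\in\RR^3:\ \theta-\varphi\in\Omega_\delta,\ \dist(z\cdot e_\varphi,P\ZZ)<2\delta\big\}.$$
The open set $W_\delta$ contains the support of the function
$$v_\delta(\theta,z)=\sum_{\varphi\in c\ZZ}\gamma(\theta-\varphi)\,\chi_{P,\delta}(z\cdot e_\varphi),\qquad\text{where }\gamma=\frac c\rho\,\mathbf 1_{[0,\rho)}\,\chi_{b,\delta}.$$
Since $\rho/b$ is an integer, $\int\gamma=c$.

\begin{lemma}\label{motions}
\textup{(a)} The average of $v_\delta$ over any ball of radius $r\le1$ is
$$\lesssim D_{c,\rho}(r)\,D_{b,\delta}(r)\,D_{P,\delta}(r).$$
If $c\to0$ and $P\to0$, then $v_\delta\to1$ weakly.

\textup{(b)} Suppose that $X\subset\RR^2$ and $V\subset G\cap W_\delta$ lie in bounded sets independent of $\delta$, and that
\begin{equation}\label{resonance}
\dist(x_1-x_2\omega,\ P\ZZ)\lesssim\delta\qquad\text{for all }x\in X\text{ and }\omega\in\Omega_\delta.
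\end{equation}
Then for every $t>0$,
$$\HH^t_\infty\big(V(X)\big)\lesssim\frac{\delta^{t-1}}{cP}.$$
\end{lemma}

\begin{proof}
(a) By \eqref{comb}, the integral of $\chi_{P,\delta}(z\cdot e_\varphi)$ over a disc of radius $r$ is $\lesssim r^2D_{P,\delta}(r)$, uniformly in $\varphi$. It remains to integrate $\Gamma(\theta)=\sum_\varphi\gamma(\theta-\varphi)$ over an interval of length $2r$. If $r\ge\rho$, then $\lesssim1+r/c$ terms contribute, and the integral is $\lesssim r+c\lesssim rD_{c,\rho}(r)$. If $r<\rho$, then $\lesssim1$ terms contribute, and the integral is
$$\lesssim\frac c\rho\,rD_{b,\delta}(r)=rD_{c,\rho}(r)D_{b,\delta}(r).$$
This proves the bound.

Let $\psi$ be continuous and compactly supported, and put $\Psi(\theta)=\int\psi(\theta,z)\,dz$. When $P\to0$, the integral $\int\psi(\theta,z)\chi_{P,\delta}(z\cdot e_\varphi)\,dz$ tends to $\Psi(\theta)$, uniformly in $\theta$ and $\varphi$. The nonnegative function $\Gamma$ has period $c$ and mean $1$. Therefore
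$$\int\psi v_\delta=\int\Psi\Gamma+o(1)=\int\Psi+o(1).$$

(b) Let $g=(\theta,z)\in V$ and $x\in X$. Take $\varphi$ as in the definition of $W_\delta$, and put $\omega=\theta-\varphi$. Since $\omega^2\le4\delta$,
\begin{equation}\label{identity}
g(x)\cdot e_\varphi=x_1\cos\omega-x_2\sin\omega+z\cdot e_\varphi=x_1-x_2\omega+z\cdot e_\varphi+O(\delta).
\end{equation}
By \eqref{resonance}, this number is within $O(\delta)$ of $P\ZZ$. There are $\lesssim1/c$ possible values of $\varphi$, and $V(X)$ is bounded. So $V(X)$ is covered by $\lesssim1/(cP)$ rectangles of width $O(\delta)$ and length $O(1)$, and hence by $\lesssim1/(cP\delta)$ discs of radius $\delta$.
\end{proof}

\section{Proof of Proposition \ref{step1}}\label{sec:step1}

Let $Q=y+[0,\ell]^2$ be a square, and suppose that $\delta\le P\le\rho\le\ell/4$. The \emph{train track} in $Q$ with parameters $(\delta,P)$ is the open set
$$T=y+\{x\in(0,\ell)\times(0,\rho):\ \dist(x_1,P\ZZ)<2\delta\}.$$
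We first show that a large set can be replaced by finitely many train tracks. The important point is that the squares are chosen before the parameters.

\begin{lemma}\label{tracks}
Let $U\subset\RR^2$ be $h_{\lin}$-large. There are closed axis-parallel squares $Q_1,\dots,Q_N\subset U$ with the following property. If $T_i$ is a train track in $Q_i$, with any parameters $(\delta_i,P_i)$, then $\bigcup_iT_i$ is $h_{\lin}$-large.
\end{lemma}

\begin{proof}
A train track $T$ contains the closed slats
$$y+[kP,kP+\delta]\times[\rho/3,2\rho/3],\qquad1\le k\le\ell/(2P).$$
Let $\sigma_T$ be normalized area on their union. Each slat has mass at most $4P/\ell$. A ball of radius $r$ meets $\lesssim1+r/P$ slats, and it contains a fraction $\lesssim\min\{1,r/\rho\}$ of each. Since $P\le\rho$,
\begin{equation}\label{trackmass}
\sigma_T(B(x,r))\lesssim\frac{P+r}{\ell}\min\Big\{1,\frac r\rho\Big\}\lesssim\frac r\ell.
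\end{equation}
The implicit constant here is absolute.

Choose a probability measure $\mu$ supported in $U$, with density at most $M$ and with $[\mu]_{h_{\lin}}<A$. Let $Q_1,\dots,Q_N$ be the squares in the grid of side $\ell$ which meet the support of $\mu$. They lie in $U$ if $\ell$ is small. Given the tracks $T_i$, consider the probability measure
$$\mu'=\sum_i\mu(Q_i)\,\sigma_{T_i},$$
whose support is contained in $\bigcup_iT_i$.

If $r\le\ell$, then a ball of radius $r$ meets at most $9$ squares, and \eqref{trackmass} gives $\mu'(B(x,r))\lesssim M\ell r$. If $r\ge\ell$, we use
$$\mu'(B(x,r))\le\mu(B(x,r+2\ell)).$$
The right side is $\lesssim M\ell^{1/2}r$ when $r\le\ell^{1/2}$, and it is at most $[\mu]_{h_{\lin}}(1+2\ell^{1/2})r$ when $r\ge\ell^{1/2}$. So $[\mu']_{h_{\lin}}<A$ once $\ell$ is small in terms of $\mu$ and $A$.
\end{proof}

Next we treat a single square.

\begin{lemma}\label{onesquare}
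Let $2<\tau\le5/2$ and $\eta>0$. Let $Q$ be a closed axis-parallel square, and let $V\subset G$ be $h_\tau$-large. Then there are a train track $T$ in $Q$ and an $h_\tau$-large set $V'\subset V$ such that $\HH^{\tau-1/2}_\infty(V'(T))<\eta$.
\end{lemma}

\begin{proof}
We choose
$$b=\delta,\qquad c=\delta^{(\tau-2)/2},\qquad P=L\delta^{(\tau-1)/2}.$$
Because $\tau>2$, we have $c\to0$, and $P\le\rho$ for small $\delta$. We apply Lemma \ref{twoscales} with $\kappa=3-\tau$ to the product in Lemma \ref{motions}(a). We have
$$\Pi_0(\rho)=\frac c\rho=\rho^{\tau-3},\qquad\Pi_0(\delta)=\frac c\rho\cdot\frac{\delta^{(\tau-1)/2}}{\delta}=\delta^{\tau-3}.$$
Therefore $v_\delta$ is $\tau$-admissible.

Let $y$ be the lower left corner of $Q$, and define
$$\Phi_y(\theta,z)=(\theta,\ z+O_\theta y).$$
This is a volume-preserving bi-Lipschitz map of $\RR^3$ which preserves $G$. Hence $v_\delta\circ\Phi_y$ is also $\tau$-admissible. By Lemma \ref{restrict}, the set
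$$V'=V\cap\Phi_y^{-1}(W_\delta)$$
is $h_\tau$-large for small $\delta$.

Let $T$ be the train track in $Q$ with parameters $(\delta,P)$. For every motion $g$ we have $g(y+x)=\Phi_y(g)(x)$, and so $V'(T)=\Phi_y(V')(T-y)$. If $x\in T-y$ and $\omega\in\Omega_\delta$, then $\dist(x_1,P\ZZ)<2\delta$ and $|x_2\omega|\le2\delta$. Thus $T-y$ satisfies \eqref{resonance}, and Lemma \ref{motions}(b) gives
\begin{equation}\label{trackunion}
\HH^t_\infty\big(V'(T)\big)\lesssim\frac{\delta^{t-1}}{cP}.
\end{equation}
For $t=\tau-1/2$ the right side equals $1/L$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step1}]
Take the squares $Q_1,\dots,Q_N$ from Lemma \ref{tracks}, and put $V_0=V$. For $i=1,\dots,N$ in turn, apply Lemma \ref{onesquare} to $Q_i$ and $V_{i-1}$, with $\eta/N$ in place of $\eta$. We get a track $T_i$ in $Q_i$ and an $h_\tau$-large set $V_i\subset V_{i-1}$. Let $U'=\bigcup_iT_i$ and $V'=V_N$. Then $U'$ is $h_{\lin}$-large, and
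$$V'(U')\subset\bigcup_{i=1}^NV_i(T_i).$$
The proposition follows from the subadditivity of Hausdorff content.
\end{proof}

\section{Proof of Proposition \ref{step2}}\label{sec:step2}

\subsection{The case $1<\alpha<2$}

Let $\epsilon=(2-\alpha)/3$, so that $0<\epsilon<1/3$ and $\tau=2+\epsilon$. We choose
$$b=\frac{\rho}{\lceil\delta^{-\epsilon}\rceil},\qquad c=\delta^{\epsilon/2},\qquad P=L\delta^{1-\epsilon/2},\qquad a=\frac Pb.$$
Then $b$ is comparable to $\delta^{1/2+\epsilon}$, and $a$ is comparable to $L\delta^{(\alpha-1)/2}$. In particular $\rho\le a$ and $a\to0$. The number $a$ will be the spacing of the tracks.

For the product in Lemma \ref{motions}(a), we have
$$\Pi_0(\rho)=\frac c\rho=\rho^{\epsilon-1},\qquad\Pi_0(\delta)=\delta^{(\epsilon-1)/2}\cdot\delta^{\epsilon-1/2}\cdot\delta^{-\epsilon/2}=\delta^{\epsilon-1}.$$
By Lemma \ref{twoscales} with $\kappa=1-\epsilon=3-\tau$, the family $v_\delta$ is $\tau$-admissible.

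In the plane we use the function
$$u_\delta(x)=\chi_{P,\delta}(x_1)\,\chi_{a,\rho}(x_2).$$
It tends weakly to $1$, and its average over a ball of radius $r$ is $\lesssim D_{P,\delta}(r)D_{a,\rho}(r)$. For this product,
$$\Pi_0(\rho)=\rho^{\alpha-2},\qquad\Pi_0(\delta)=\delta^{-\epsilon/2}\rho^{\alpha-2}=\delta^{-2\epsilon}\le\delta^{\alpha-2}.$$
So $u_\delta$ is $\alpha$-admissible. Its support is contained in the open set
$$X_\delta=\{x:\ \dist(x_1,P\ZZ)<2\delta,\ \dist(x_2,a\ZZ)<2\rho\}.$$
By Lemma \ref{restrict}, for small $\delta$ the set $U'=U\cap X_\delta$ is $h_\alpha$-large and the set $V'=V\cap W_\delta$ is $h_\tau$-large.

It remains to check \eqref{resonance}. Let $x\in U'$ and $\omega\in\Omega_\delta$. There are integers $k,l$ with $x_2=ak+O(\rho)$ and $\omega=bl+O(\delta)$. Since $|\omega|<2\rho$ and $|ak|\lesssim1$,
$$x_2\omega=ak\omega+O(\delta)=ab\,kl+O(\delta)=Pkl+O(\delta).$$
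Hence \eqref{resonance} holds, and Lemma \ref{motions}(b) gives
$$\HH^2_\infty\big(V'(U')\big)\lesssim\frac{\delta}{cP}=\frac1L.$$
This proves case (i).

\subsection{The case $0<\alpha<1$}

Here a single family of lines is enough, and we do not use $W_\delta$. Put
$$a=\delta^\alpha,\qquad P=L\delta,\qquad a'=P/a=L\delta^{1-\alpha}.$$
Let $S:\RR\to\RR$ be a $C^1$ function which agrees with $\sin$ on $[0,1]$ and satisfies $1/2\le S'\le1$. Consider the functions
$$\chi_{a,\delta}(x_2)\quad\text{on }\RR,\qquad\chi_{a',\delta}(S(\theta))\,\chi_{P,\delta}(z_1)\quad\text{on }\RR^3.$$
Both tend weakly to $1$. Their averages over balls of radius $r$ are $\lesssim D_{a,\delta}(r)$ and $\lesssim D_{a',\delta}(r)D_{P,\delta}(r)$ respectively. For these two products, the pairs $(\Pi_0(\rho),\Pi_0(\delta))$ are
$$\big(\delta^{-(1/2-\alpha)_+},\ \delta^{\alpha-1}\big)\qquad\text{and}\qquad\big(\delta^{-(\alpha-1/2)_+},\ \delta^{-\alpha}\big).$$
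So Lemma \ref{twoscales} applies with $\kappa=1-\alpha$ and $\kappa=\alpha$. The first family is $\alpha$-admissible and the second is $(3-\alpha)$-admissible. By Lemma \ref{restrict}, the sets
\begin{align*}
U'&=\{x_2\in U:\ \dist(x_2,a\ZZ)<2\delta\},\\
V'&=\{(\theta,z)\in V:\ \dist(\sin\theta,a'\ZZ)<2\delta,\ \dist(z_1,P\ZZ)<2\delta\}
\end{align*}
are $h_\alpha$-large and $h_\tau$-large for small $\delta$.

If $g=(\theta,z)\in V'$ and $x_2\in U'$, then the first coordinate of $g(0,x_2)$ is $z_1-x_2\sin\theta$. This is within $O(\delta)$ of $P\ZZ$, because $aa'=P$. So $V'(U')$ is covered by $\lesssim1/(P\delta)$ discs of radius $\delta$, and $\HH^2_\infty(V'(U'))\lesssim1/L$. This proves case (ii). \qed

\section{A copy around every point: proof of Theorem \ref{everypoint}}\label{sec:everypoint}

We repeat the argument of Section \ref{sec:step1} with a different notion of size for the motions. Call a bounded open set $V\subset G$ \emph{full} if for every $z\in[0,1]^2$ there is a $\theta$ with $(\theta,z)\in V$. By compactness, a full set contains the closures of finitely many open boxes whose union is full. This has two consequences. First, every full set contains the closure of a full set. Second, there is $c=c(V)\in(0,1)$ such that, for every $z\in[0,1]^2$, the set $\{\theta:(\theta,z)\in V\}$ contains an interval of length $3c$.

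\begin{lemma}\label{onesquarefull}
Let $t>3/2$ and $\eta>0$. Let $Q\subset(0,1)\times(1,2)$ be a closed axis-parallel square, and let $V$ be full. Then there are a train track $T$ in $Q$ and a full set $V'\subset V$ such that $\HH^t_\infty(V'(T))<\eta$.
\end{lemma}

\begin{proof}
We choose $b=\delta$, $c=c(V)$ and $P=\rho/2$. As before, let $y$ be the lower left corner of $Q$, let $T$ be the train track with parameters $(\delta,P)$, and let $V'=V\cap\Phi_y^{-1}(W_\delta)$. The proof of \eqref{trackunion} applies without change and gives
$$\HH^t_\infty\big(V'(T)\big)\lesssim c^{-1}\delta^{t-3/2},$$
which tends to $0$.

To see that $V'$ is full, fix $z\in[0,1]^2$. Since $\rho\le c$, there is $\varphi\in c\ZZ$ such that $(\varphi+\omega,z)\in V$ for all $\omega\in[0,\rho]$. By \eqref{identity},
$$(z+O_{\varphi+\omega}y)\cdot e_\varphi=z\cdot e_\varphi+y_1\cos\omega-y_2\sin\omega.$$
We have $y_1>0$ and $y_2>1$. As $\omega$ goes from $0$ to $\rho$, the right side therefore decreases by at least $\sin\rho\ge P$. So it takes a value in $P\ZZ$ at some $\omega\in[0,\rho]$. Since $b=\delta$, this $\omega$ belongs to $\Omega_\delta$, and hence $(\varphi+\omega,z)\in V'$.
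\end{proof}

\begin{proof}[Proof of Theorem \ref{everypoint} and of Theorem \ref{dimension} for $\tau=2$]
Start with $U_0=(0,1)\times(1,2)$ and $V_0=(0,1)\times(-1,2)^2$, and choose $A$ so that $U_0$ is $h_{\lin}$-large. We run the proof of Proposition \ref{step1} with Lemma \ref{onesquarefull} in place of Lemma \ref{onesquare}. At stage $j$ we do this $j$ times in succession, with $\eta=1/j$ and $t=3/2+1/k$ for $k=1,\dots,j$. We obtain $h_{\lin}$-large sets $U_j$ and full sets $V_j$ such that $\overline{U_j}\subset U_{j-1}$, $\overline{V_j}\subset V_{j-1}$, and
$$\HH^{3/2+1/k}_\infty\big(V_j(U_j)\big)<1/j\qquad\text{for }1\le k\le j.$$

Let $E$ be a compact subset of $\bigcap_jU_j$ with $0<\HH^1(E)<\infty$, and let $\Theta=\bigcap_j\overline{V_j}$. Then $\dim\Theta(E)\le3/2$. For each $z\in[0,1]^2$, the fibers of the sets $\overline{V_j}$ over $z$ are nested, nonempty and compact. So $\Theta$ contains a motion $(\theta,z)$ for every such $z$. The set
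$$F=\Theta(E)+\ZZ^2$$
is closed, has dimension at most $3/2$, and contains a rotated copy of $E$ around every point.

Conversely, suppose that $E'$ is compact with $\dim E'\ge1/2$, and that a closed set $F'$ contains a rotated copy of $E'$ around every point. The set of all motions $g$ with $g(E')\subset F'$ is closed, and its image under $g\mapsto g(0)$ is $\RR^2$. It therefore has dimension at least $2$, and \eqref{cps} gives $\dim F'\ge3/2$. This proves Theorem \ref{everypoint}.

Finally, the set $\Theta$ above has dimension at least $2$. Given $1/2\le\alpha\le1$, pass to compact subsets of $E$ and $\Theta$ of dimensions $\alpha$ and $2$. The resulting union has dimension at most $3/2$, which matches \eqref{cps}. This completes the proof of Theorem \ref{dimension}.
\end{proof}

\end{document}
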